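\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\charF}{char}

\title{Optimal testing of polynomials over the Boolean cube, and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

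\begin{document}
\maketitle

\begin{abstract}
Bafna, Srinivasan and Sudan showed that, over every field $\F$, one can test whether a function $f:\B^n\to\F$ has degree at most $d$, or is $\eps$-far from this, with $2^{O(d)}/\eps$ queries. Over $\F_2$ the optimal bound is known to be $\Theta(2^d+1/\eps)$. We determine the fields to which this optimal bound extends: they are exactly the fields of characteristic two. In characteristic zero it fails by an exponential factor. For every $\eps$ between $4.5^{-d}$ and $1/2$, even adaptive testers need $2^{\Omega(d)}\cdot(2^d+1/\eps)$ queries.

On the positive side, we give two testers that work over every Abelian group. One makes $O(5.83^d+2.92^d/\eps)$ queries, and comes from an analysis of the Bafna--Srinivasan--Sudan test in which the base $3+2\sqrt2<5.83$ is best possible. The other makes $O(e^{6d}+1/\eps)$ queries, which is optimal up to an absolute constant for $\eps\le e^{-6d}$.

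The exponential lower bound is proved by showing that the support of a short real linear dependency among the values of low-degree polynomials shrinks under a random coordinate projection. Our main tool for this is von Neumann entropy.
\end{abstract}

\section{Introduction}

Local tests for low-degree polynomials have been studied since the work of Blum, Luby and Rubinfeld~\cite{BLR} and of Rubinfeld and Sudan~\cite{RS}. For polynomials over $\F_2$ their cost is fully understood. Alon et al.~\cite{AKKLR} gave a tester and proved a lower bound of $\Omega(2^d+1/\eps)$ queries, where $d$ is the degree and $\eps$ the proximity parameter. Bhattacharyya et al.~\cite{BKSSZ} (henceforth BKSSZ) matched this lower bound.

The domain $\B^n$ sits inside $\F^n$ for every field $\F$, and the polynomials of degree at most $d$ on it always form a code of relative distance $2^{-d}$ and dual distance $2^{d+1}$. Bafna, Srinivasan and Sudan~\cite{BSS} (henceforth BSS) proved that this code is always locally testable. Their theorem states the bound $2^{O(d)}\cdot\mathrm{poly}(1/\eps)$, and their proof gives $2^{O(d)}/\eps$, with a large unspecified constant in the exponent. Amireddy, Srinivasan and Sudan~\cite{ASS} extended the result to Abelian groups and to larger grids, and the recent test for slices~\cite{ABSSW} builds on it. As far as we know, neither the bound $2^{O(d)}/\eps$ nor the lower bound $\Omega(2^d+1/\eps)$ has been improved for general fields. In this paper we improve both.

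\subsection{Local Testing and Optimal Testing}

Write $\cF(n,d;\F)$ for the functions $\B^n\to\F$ of degree at most $d$. An $(\eps,q)$-local tester reads $q$ values of a function, and distinguishes the members of $\cF(n,d;\F)$ from the functions that differ from each member on at least an $\eps$ fraction of inputs. Say that $\F$ \emph{admits optimal testing} if such testers exist for all $n,d,\eps$ with $q=O(2^d+1/\eps)$, where the implied constant may depend on $\F$.

The dimension, distance and dual distance of the code do not depend on $\F$, and by BSS neither does its testability. It is thus natural to ask whether every field admits optimal testing.

\subsection{Main Results}

Our first result (Theorem~\ref{thm:upper}) strengthens the testing theorem of BSS in two ways. It replaces $2^{O(d)}/\eps$ by $O(5.83^d+2.92^d/\eps)$. It also shows that the costs of $d$ and $\eps$ can be made \emph{additive}: $O(e^{6d}+1/\eps)$ queries suffice, with an absolute constant in front of $1/\eps$.

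Our second and main result (Theorem~\ref{thm:zero}) shows that in characteristic zero \emph{the base of the exponential cannot be brought down to $2$}. Already for $\eps=1/2$, every tester needs $(2+\Omega(1))^d$ queries, and a bound of the form $O(C^d+1/\eps)$ requires $C>4.5$.

Finally (Theorem~\ref{thm:pos}) we treat positive characteristic, and conclude that \emph{a field admits optimal testing if and only if its characteristic is two}.

Two quantitative questions remain open. We do not determine the best base in characteristic zero. In odd characteristic we show that the loss over $2^d$ is unbounded, but not that it is exponential.

\subsection{Overview of proofs}

\paragraph{The testers.}
The BSS test identifies a random pair of variables, up to complementation, until only $k$ variables remain. As in~\cite{BKSSZ,BSS}, we treat functions close to the code and far from it separately. The difference is that we follow one potential, a concave function of the distance, through both regimes. In the far regime only about $d^2/2$ pairs can lower the potential, because polynomials can be glued along any forest of pairs. In the close regime every pair may lower it a little, and the total loss is governed by the second-level Fourier weight of the error set. That total is again at most about $d^2/2$, which is also the loss suffered by a single monomial of degree $d+1$.

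\paragraph{Impossibility in characteristic zero.}
A tester can only exploit linear dependencies among the values it reads. Let $Q$ be the support of such a dependency. We show that if $Q$ is not too large, then projecting it onto $2.17d$ random coordinates shrinks it by an exponential factor. Most queries are therefore wasted on a function of those coordinates alone. Nothing like this holds over $\F_2$, where $Q$ can be a random affine subspace of dimension $d+1$.

For the proof we turn a distribution on $Q$ into a unit vector in $\R^Q$, and multiply it by random coordinate functions $(-1)^{x_i}$. We make three observations about the resulting mixed state. First, $\tau$ multiplications create as much entropy as reading about $4\tau$ coordinates. Second, since the entropy never exceeds $\ln|Q|$, they raise the average degree by noticeably less than $\tau$. Third, the dependency forces every state of nearly full entropy to have average degree at least about $d/2$. Taking $\tau=0.545d$ shows that $2.17d$ coordinates cannot carry nearly full entropy.

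Each step adapts a known idea. We measure degree with a weighted degree operator that nearly commutes with the coordinates, a device we borrow from the proof of the asymptotic Gotsman--Linial conjecture~\cite{OpenAI}. The first observation is a matrix analogue of an inequality of Samorodnitsky~\cite{Sam}. It rests on the contraction of entropy under dephasing, for which see~\cite{GR} and~\cite[Theorem 9.2]{Wilde}. The second is an analogue of the speed--entropy inequality for random walks~\cite{GMM}. The third uses Marton's transportation argument~\cite{Marton}, whose quantum form appears in~\cite{DMTL}. We prove the versions we need.

\paragraph{Odd characteristic.}
Entropy is of no help here, and we argue algebraically. A dependency that detects many monomials of degree $d+1$ in $d+1+a$ variables is the same thing as a polynomial of degree $a$ with many top coefficients. By Ramsey's theorem and Wilson's rank formula, such a polynomial is non-zero with probability at least about $3^{-a/2}$. This beats the general bound $2^{-a}$ by an unbounded factor.

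\paragraph{Organization.}
Section~\ref{sec:prelims} collects definitions and standard facts, and Section~\ref{sec:results} states the results. The testers are in Section~\ref{sec:upper}. Sections~\ref{sec:zero} and~\ref{sec:pos} deal with zero and positive characteristic respectively.

\section{Preliminaries}\label{sec:prelims}

\subsection{Basic notation}

For an Abelian group $G$, let $\cF(n,d;G)$ consist of the functions $\sum_{|A|\le d}c_Ax^A$ on $\B^n$, where $c_A\in G$ and $x^A=\prod_{i\in A}x_i$. A function on a subset of $\B^n$ has \emph{degree at most $d$} if it is the restriction of a member of $\cF(n,d;G)$. We write $\delta(f,g)$ for the fraction of inputs where $f$ and $g$ differ, and $\delta_d(f)$ for the least value of $\delta(f,P)$ over $P\in\cF(n,d;G)$. Adding dummy variables does not change $\delta_d$. For $S\subseteq[n]$ and $Q\subseteq\B^n$, we write $x_S$ for the restriction of $x$ to $S$, and $Q_S=\{x_S:x\in Q\}$.

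\subsection{Local Testers}

\begin{definition}[Local tester]
An \emph{$(\eps,q)$-local tester} for $\cF(n,d;G)$ is a randomized, possibly adaptive, algorithm making at most $q$ queries to $f:\B^n\to G$. It must accept with probability at least $3/4$ when $\delta_d(f)=0$, and with probability at most $1/4$ when $\delta_d(f)\ge\eps$. It is \emph{one-sided} if it always accepts when $\delta_d(f)=0$.
\end{definition}

\subsection{Some basic facts about polynomials}

\begin{fact}[Distance lemma, see e.g.~\cite{ASS}]\label{fac:dist}
A non-zero member of $\cF(n,d;G)$ is non-zero on at least a $2^{-d}$ fraction of inputs. Hence, if $P\in\cF(n,d;G)$ and $\delta(f,P)\le2^{-d-1}$, then $\delta_d(f)=\delta(f,P)$.
\end{fact}

Over a field, a \emph{dual vector} is a function $\mu$ on $\B^n$ such that $\ip{\mu}{P}=\sum_x\mu(x)P(x)=0$ for all $P$ of degree at most $d$.

\begin{fact}\label{fac:dual}
For $n>d$, the dual vectors are the functions $\mu(x)=(-1)^{|x|}P(x)$ with $\deg P\le n-d-1$. For $|T|=d+1$, the product $\ip{\mu}{x^T}$ is, up to sign, the coefficient of $x^{[n]\setminus T}$ in $P$. A non-zero dual vector has at least $2^{d+1}$ points in its support.
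\end{fact}

The first two statements follow by counting dimensions, since $\sum_x(-1)^{|x|}x^A$ is $(-1)^n$ for $A=[n]$ and zero otherwise. The third then follows from Fact~\ref{fac:dist}.

\subsection{Entropy}

Entropies are in nats. A \emph{state} is a real positive semidefinite matrix of trace one. Its entropy is $H(\rho)=-\tr\rho\ln\rho$, which is at most $\ln N$ in dimension $N$. Relative entropy is $D(\rho\|\rho')=\tr\rho(\ln\rho-\ln\rho')$, and $\|\cdot\|_1$ is the trace norm. We also use $H$ and $D$ for the classical quantities.

\begin{fact}[see~\cite{WildeBook}]\label{fac:quantum}
Let $\rho,\rho'$ be states. Then $\frac12\|\rho-\rho'\|_1\le\sqrt{D(\rho\|\rho')/2}$. Also, if orthogonal projections $P_j$ sum to the identity, then $D(\rho\|\rho')$ is at least the relative entropy of $(\tr P_j\rho)_j$ with respect to $(\tr P_j\rho')_j$.
\end{fact}

\begin{fact}[Marton~\cite{Marton}]\label{fac:marton}
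A distribution $\lambda'$ on $\B^n$ and a product distribution $\lambda$ on $\B^n$ have a coupling with expected Hamming distance at most $\sqrt{nD(\lambda'\|\lambda)/2}$.
\end{fact}

\section{Results}\label{sec:results}

Our testers are non-adaptive and one-sided. Our lower bounds apply to all testers.

\begin{theorem}[Testers over any Abelian group]\label{thm:upper}
For every Abelian group $G$, all $n,d$ and all $\eps\in(0,1)$, the space $\cF(n,d;G)$ has $(\eps,q)$-local testers with
\[
\text{(a)}\quad q=O(5.83^d+2.92^d/\eps),\qquad\qquad\text{(b)}\quad q=O(e^{6d}+1/\eps).
\]
The implied constants are absolute.
\end{theorem}

In characteristic zero, an exponential loss over the BKSSZ bound is unavoidable.

\begin{theorem}[An exponential gap in characteristic zero]\label{thm:zero}
There are absolute constants $c>0$ and $d_0$ such that the following holds. Let $\charF(\F)=0$, $d\ge d_0$, $n\ge1000d$ and $4.5^{-d}\le\eps\le1/2$. Then every $(\eps,q)$-local tester for $\cF(n,d;\F)$ has
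\[
q\ge2^{cd}\,(2^d+1/\eps).
\]
\end{theorem}

The remaining fields behave as follows.

\begin{theorem}[Positive characteristic]\label{thm:pos}
Let $\charF(\F)=p>0$.
\begin{itemize}
\item[(a)] If $p=2$, then $\cF(n,d;\F)$ has an $(\eps,O(2^d+1/\eps))$-local tester for all $n,d,\eps$.
\item[(b)] If $p$ is odd, then for every $K$, all $d\ge d_0(p,K)$ and all $n\ge2d$, every $(2^{-d-1},q)$-local tester for $\cF(n,d;\F)$ has $q\ge K\cdot2^d$.
\end{itemize}
\end{theorem}

\begin{corollary}
A field admits optimal testing if and only if it has characteristic two.
\end{corollary}

\section{Local testers for $\cF(n,d)$ over any Abelian group}\label{sec:upper}

Fix $G$. For a pair $e=\{i,j\}\subseteq[r]$ and a bit $b$, let $R_{e,b}=\{x\in\B^r:x_i\oplus x_j=b\}$. Substituting $x_i$ or $1-x_i$ for $x_j$ identifies $R_{e,b}$ with $\B^{r-1}$, and the notions of degree on the two sets agree. The following is the test of BSS.

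\paragraph{Test $T_k$.}
\begin{itemize}
\item While $f$ has more than $k$ variables, choose $e$ and $b$ uniformly and replace $f$ by $f'=f|_{R_{e,b}}$.
\item Query the resulting function everywhere, and accept if and only if it has degree at most $d$.
\end{itemize}
This test is non-adaptive, makes at most $2^k$ queries, and always accepts members of $\cF(n,d;G)$. For $k\ge\ell$ put $\pi_\ell(k)=\prod_{i=0}^{\ell-1}\frac{k-i}{k+i}$. Cancelling factors gives
\begin{equation}\label{eq:pi}
\frac{\pi_\ell(r-1)}{\pi_\ell(r)}=1-\frac{\ell(\ell-1)}{r(r-1)}\qquad(r>\ell).
\end{equation}

\begin{theorem}\label{thm:rej}
For $k\ge d+15$, the test $T_k$ rejects $f$ with probability at least $\pi_{d+15}(k)\cdot\min\{1,2^d\delta_d(f)\}$.
\end{theorem}

\paragraph{Parameters.} Set $\ell=d+15$ and $\eps_0=2^{-d-2}/(d+3)$. Let $\phi(t)=1-\max\{1-t,0\}^3$ for $t\ge0$, and define the potential $\Phi(f)=\phi(\delta_d(f)/\eps_0)$. In the next two lemmas $f$ has $r>\ell$ variables, and $f'$ is its random restriction as in the test.

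\begin{lemma}[Small distance lemma]\label{lem:SDL}
If $\delta_d(f)\le2^{-d-2}$, then $\E\Phi(f')\ge\bigl(1-\binom\ell2/\binom r2\bigr)\Phi(f)$.
\end{lemma}

\begin{lemma}[Large distance lemma]\label{lem:LDL}
If $\delta_d(f)>2^{-d-2}$, then $\Pr[\delta_d(f')<\eps_0]\le\binom{d+3}2/\binom r2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rej} and Theorem~\ref{thm:upper}(a)]
We have $\Phi\le1$, with equality at distance $\eps_0$ or more. So by Lemma~\ref{lem:LDL}, the conclusion of Lemma~\ref{lem:SDL} holds for every $f$. By~\eqref{eq:pi}, the final function $g$ satisfies $\E\Phi(g)\ge\pi_\ell(k)\Phi(f)$. The test rejects whenever $\Phi(g)>0$, and $\phi(t)\ge\min\{1,t\}$. Theorem~\ref{thm:rej} follows.

For $k=\lceil\sqrt2\,\ell\rceil$ we have
\[
\ln\frac1{\pi_\ell(k)}\le\ell\int_0^1\ln\frac{\sqrt2+x}{\sqrt2-x}\,dx=\ell\bigl(\ln(3+2\sqrt2)-\sqrt2\ln2\bigr),
\]
so $2^k/\pi_\ell(k)=O((3+2\sqrt2)^d)$. Running $T_k$ independently $\lceil2/(\pi_\ell(k)\min\{1,2^d\eps\})\rceil$ times gives a tester with $O((3+2\sqrt2)^d(1+2^{-d}/\eps))$ queries.
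\end{proof}

\begin{remark}
The base $3+2\sqrt2$ is best possible for repetitions of $T_k$. The monomial $x_1\cdots x_{d+1}$ is rejected exactly when no two of its variables are identified. By~\eqref{eq:pi}, this has probability $\pi_{d+1}(k)/\pi_{d+1}(n)$, which tends to $\pi_{d+1}(k)$ as $n$ grows. Again by~\eqref{eq:pi}, the cost $2^k/\pi_{d+1}(k)$ is least at $k=\sqrt2\,d+O(1)$, where it is $\Theta((3+2\sqrt2)^d)$.
\end{remark}

\subsection{Proof of Small Distance Lemma (Lemma~\ref{lem:SDL})}

We need the level-$2$ inequality (see~\cite[Chapter 9]{OD}) with a good leading constant.

\begin{claim}\label{clm:level2}
Let $E\subseteq\{-1,1\}^r$ have density $2^{-s}$, and let $\beta_{ij}=\E_{z\in E}z_iz_j$. Then $(\sum_{i<j}\beta_{ij}^2)^{1/2}\le0.991(s+4)$.
\end{claim}

\begin{proof}
Let $B$ be the symmetric matrix with off-diagonal entries $\beta_{ij}$ and zero diagonal. We may assume that its Frobenius norm $\|B\|_F=(2\sum_{i<j}\beta_{ij}^2)^{1/2}$ is positive. Put $A=0.99B/\|B\|_F$. The form $z^\top Az$ is multilinear, and $\cosh u\le e^{u^2/2}$. So replacing the uniform signs $z_i$ by standard Gaussians, one at a time, does not decrease $\E\exp(z^\top Az/2)$. Also $\tr A=0$, and $|\tr A^m|\le0.99^m$ for $m\ge2$. Starting with Jensen's inequality on $E$, we get
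\[
2^{-s}e^{0.495\|B\|_F}\le\E_ze^{z^\top Az/2}\le\det(I-A)^{-1/2}=\exp\Bigl(\sum_{m\ge1}\frac{\tr A^m}{2m}\Bigr)\le10.
\]
The claim follows because $\ln2/(0.495\sqrt2)<0.991$ and $\log_210<4$.
\end{proof}

\begin{claim}\label{clm:phi}
For $t>0$ and $|\beta|\le1$, we have $\frac12\bigl(\phi(t+t\beta)+\phi(t-t\beta)\bigr)\ge\bigl(1-\beta^2\min\{t,\frac12\}\bigr)\phi(t)$.
\end{claim}

\begin{proof}
Let $L(\beta)=2\phi(t)-\phi(t+t\beta)-\phi(t-t\beta)$. Since $-\phi''(t)=6\max\{1-t,0\}$ is convex, $L''$ is even and convex, and hence non-decreasing on $[0,1]$. Therefore
\[
L(\beta)=\beta^2\int_0^1(1-u)L''(u\beta)\,du\le\beta^2L(1).
\]
Now $L(1)=2\phi(t)-\phi(2t)\le\phi(t)$. For $t\le1/2$ we also have $L(1)=6t^2(1-t)\le2t\phi(t)$.
\end{proof}

We now prove the lemma. We may assume $\delta=\delta_d(f)>0$. Let $E$ be the set where $f$ differs from its nearest polynomial, and define $\beta_e$ as in Claim~\ref{clm:level2}, with $z_i=(-1)^{x_i}$. The densities of $E$ in $R_{e,0}$ and $R_{e,1}$ are $\delta(1\pm\beta_e)\le2^{-d-1}$. By Fact~\ref{fac:dist}, these are the values of $\delta_d$ on the two restrictions. Put $t=\delta/\eps_0$. By Claim~\ref{clm:phi}, it suffices to show that $\min\{t,\frac12\}\sum_e\beta_e^2\le\binom\ell2$.

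By Claim~\ref{clm:level2}, the left side is at most $\min\{t,\frac12\}\,(0.991(s+4))^2$, where $s=\log_2(1/(t\eps_0))\ge0$. This expression increases with $t$ up to $t=1/2$ and decreases afterwards. At $t=1/2$ we have $s+4=d+7+\log_2(d+3)$. The tangent to $\log_2$ at $256$ gives $\log_2x\le6.56+x/177$, whence $0.991(s+4)\le d+14$. So the expression is at most $(d+14)^2/2\le\binom\ell2$. \qed

\subsection{Proof of Large Distance Lemma (Lemma~\ref{lem:LDL})}

BSS proved the following for large matchings and stars over fields (see also~\cite{ASS}).

\begin{claim}\label{clm:glue}
Let $\Gamma$ be a forest on $[r]$, and for each edge $e$ let $R_e$ be one of $R_{e,0}$ and $R_{e,1}$. If $h:\bigcup_eR_e\to G$ has degree at most $d$ on each $R_e$, then it has degree at most $d$ on the union.
\end{claim}

\begin{proof}
As $\Gamma$ is a forest, we may complement variables so that $R_e=R_{e,0}$ for all $e$. We use induction on the number of edges, where degree at most $-1$ means identically zero. The cases of no edges and of $d=-1$ are trivial.

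Let $e_0=\{i,j\}$ be an edge in which $j$ is a leaf. After subtracting a polynomial, $h$ vanishes on $R_{e_0}$. The set $U=\bigcup_{e\ne e_0}R_e$ places no condition on $x_j$, so $h'=h|_{x_j=1}-h|_{x_j=0}$ is defined on $U$. It has degree at most $d-1$ on each $R_e$ with $e\ne e_0$. By induction it agrees on $U$ with a polynomial $P'$ of degree at most $d-1$. Since $h$ vanishes when $x_j=x_i$, we have $h=(x_j-x_i)h'$ on $U$. Thus $h=(x_j-x_i)P'$ on $U\cup R_{e_0}$.
\end{proof}

Call a pair $e$ \emph{bad} if, on some $R_e\in\{R_{e,0},R_{e,1}\}$, the function $f$ is at distance less than $\eps_0$ from a polynomial $P_e$ of degree at most $d$. Suppose that $d+3$ bad pairs form a forest. The corresponding events $x\in R_e$ are independent and have probability $1/2$ each. On $R_e\cap R_{e'}$, which is a copy of $\B^{r-2}$, the polynomials $P_e$ and $P_{e'}$ are at distance at most $4\eps_0<2^{-d}$, so they agree there. Claim~\ref{clm:glue} gives one polynomial $P$ of degree at most $d$ that equals $P_e$ on each $R_e$. Then
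\[
\delta(f,P)\le2^{-d-3}+(d+3)\eps_0/2=2^{-d-2},
\]
a contradiction. So if the components of the graph of bad pairs have $k_1+1,k_2+1,\dots$ vertices, then $\sum_ik_i\le d+2$. The number of bad pairs is therefore at most $\sum_i\binom{k_i+1}2\le\binom{d+3}2$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}(b)}

Part (a) covers $d=0$, so let $d\ge1$, $k=20d$ and $m=\lceil e^{4d}\rceil$. We use the restriction from the tolerant tester of BSS.

\paragraph{Test $T'$.}
\begin{itemize}
\item Choose $\sigma:[n]\to[k]$ and $a\in\B^n$ uniformly. For $y\in\B^k$, let $x(y)_i=y_{\sigma(i)}\oplus a_i$ and $g(y)=f(x(y))$.
\item Query $g$ at all points of weight at most $d$, and interpolate the unique polynomial of degree at most $d$ with these values.
\item Accept if and only if this polynomial agrees with $g$ at $m$ independent uniform points.
\end{itemize}
The test is non-adaptive and always accepts members of $\cF(n,d;G)$. It makes at most $(20e)^d+m\le2m$ queries.

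\begin{lemma}\label{lem:tiny}
If $0<\delta=\delta_d(f)\le e^{-3d}/8$, then $T'$ rejects with probability at least $\frac1{16}\min\{e^{-2d},e^{4d}\delta\}$.
\end{lemma}

\begin{proof}
Let $E$ be the set where $f$ differs from its nearest polynomial, and let $\delta'=\Pr_y[x(y)\in E]$. Then $\E\delta'=\delta$. If $y,y'$ are at Hamming distance $\Delta$, then $x(y),x(y')$ are uniform points whose coordinates independently have correlation $1-2\Delta/k$. Put $\gamma=|1-2\Delta/k|$ and $\delta_*=\max\{\delta,e^{-6d}\}$. By small-set expansion of the noisy cube (\cite[Chapter 10]{OD}, \cite[Section 2]{BSS}), both points lie in $E$ with probability at most
\[
\delta^{2/(1+\gamma)}\le\delta\,\delta_*^{(1-\gamma)/(1+\gamma)}\le\delta\delta_*\,e^{6d\cdot2\gamma/(1+\gamma)}\le\delta\delta_*\,e^{6d(1+9\gamma)/8}.
\]
The last step is the inequality $(3\gamma-1)^2\ge0$. For uniform $y,y'$ we have $\E e^{u\gamma}\le2e^{u^2/2k}$. Taking $u=6.75d$ gives $\E\delta'^2\le2e^{2d}\delta\delta_*$.

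Let $\theta=4e^{2d}\delta_*$, so that $1/m\le\theta\le2^{-d-1}$. Then $\E[\delta'\mathbf 1_{\delta'\le\theta}]\ge\delta-\E[\delta'^2]/\theta\ge\delta/2$. When $\delta'\le\theta$, Fact~\ref{fac:dist} gives $\delta_d(g)=\delta'$, and the last step of $T'$ rejects with probability at least $\frac12\min\{1,m\delta'\}\ge\delta'/(2\theta)$. So $T'$ rejects with probability at least $\delta/(4\theta)$.
\end{proof}

To prove part (b), run the tester of part (a) with proximity parameter $e^{-3d}/8$. Then run $T'$ independently $O(e^{2d}+e^{-4d}/\eps)$ times, and accept if all runs accept. This takes $O(e^{6d}+1/\eps)$ queries. \qed

\section{Impossibility of optimal testing when $\charF(\F)=0$}\label{sec:zero}

\subsection{From testers to dual vectors}

In this subsection $\F$ is any field and $\F_0$ is its prime subfield. Say that $Q\subseteq\B^n$ \emph{sees} $g:\B^n\to\F_0$ if $\ip{\mu}{g}\ne0$ for some dual vector $\mu$ over $\F_0$ supported in $Q$. The next lemma follows Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR}.

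\begin{lemma}\label{lem:sees}
Let $g$ be drawn from a finitely supported distribution on functions $\B^n\to\F_0$, all of which have $\delta_d(g)\ge\eps$ over $\F$. If $\cF(n',d;\F)$ has an $(\eps,q)$-local tester for some $n'\ge n$, then some $Q\subseteq\B^n$ of size at most $q$ sees $g$ with probability at least $2/3$.
\end{lemma}

\begin{proof}
By adding dummy variables to the input, we may assume $n'=n$. Whenever $Q$ does not see $g$, linear algebra gives $P_{Q,g}\in\cF(n,d;\F_0)$ that agrees with $g$ on $Q$. There are finitely many such pairs $(Q,g)$.

We choose a random $P\in\cF(n,d;\F_0)$ independently of $g$. If $\F_0$ is finite, $P$ is uniform. If $\F_0=\mathbb Q$, let $\Lambda$ be a common denominator for the coefficients of all the $P_{Q,g}$, and choose each coefficient of $P$ independently and uniformly from $\{j/\Lambda:j\in\mathbb Z,\ |j|\le R\}$. In both cases $P$ and $P+P_{Q,g}$ are at statistical distance $o(1)$ as $R\to\infty$.

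Let $\mathcal A_Q(f)$ be the event that on input $f$ the tester queries exactly the set $Q$ and accepts. It depends only on $f|_Q$ and the tester's coins. Since $\delta_d(P+g)\ge\eps$,
\begin{align*}
\frac14\ge\sum_{|Q|\le q}\Pr[\mathcal A_Q(P+g)]&\ge\sum_{|Q|\le q}\Pr[Q\text{ does not see }g]\cdot\Pr[\mathcal A_Q(P)]-o(1)\\
&\ge\frac34\min_{|Q|\le q}\Pr[Q\text{ does not see }g]-o(1).\qedhere
\end{align*}
\end{proof}

For example, the indicator of a subcube $\{x_T=z\}$ with $|T|=s>d$ has distance $2^{-s}$ by Fact~\ref{fac:dist}. For uniform $z$, it is seen with probability at most $|Q|2^{-s}$. So $\Omega(1/\eps)$ queries are needed over every field when $2^{-n}\le\eps\le2^{-d-1}$.

\subsection{Proof of Theorem~\ref{thm:zero}}

The main technical lemma is the following.

\begin{lemma}[Projection lemma]\label{lem:proj}
There is an absolute constant $\eta>0$ such that the following holds for all large $d$ and $n=1000d$. Let $Q\subseteq\B^n$ be the support of a non-zero real dual vector, with $|Q|\le e^{1.51d}$. Let $T\subseteq[n]$ be a uniformly random set of a given size $s\le2.17d$. Then $|Q_T|<e^{-\eta n}|Q|$ with probability at least $3/4$.
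\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Since $2^d+1/\eps\le2\cdot4.5^d$ and $\ln4.5<1.505$, we may assume $q\le e^{1.51d}$. We apply Lemma~\ref{lem:sees} to functions of $n=1000d$ variables. The set $Q$ that it provides may be replaced by the union of the supports of the rational dual vectors supported in it, since this does not change what it sees. A generic combination of these vectors has support exactly $Q$, so Lemma~\ref{lem:proj} applies to $Q$.

\emph{Case 1: $\eps\le2^{-d-1}$.} Let $s=\lfloor\log_2(1/\eps)\rfloor$, so that $d<s\le2.17d$. Let $g$ be the indicator of $\{x_T=z\}$, for a uniform $T$ of size $s$ and a uniform $z$. Then $\delta_d(g)=2^{-s}\ge\eps$. If $Q$ sees $g$ then $z\in Q_T$. Hence $\frac23\le\frac14+e^{-\eta n}q\,2^{-s}$, which gives $q\ge\frac5{12}e^{\eta n}2^s$. This suffices, as $2^d+1/\eps\le3\cdot2^s$.

\emph{Case 2: $\eps>2^{-d-1}$.} Let $s=2d+1$. The polynomials of degree at most $d$ on $\B^s$ have dimension $2^{s-1}$, so each set of more than $2^{s-1}$ points supports a non-zero rational dual vector. Fix one for each such set, and choose $g_0:\B^s\to\mathbb Q$ orthogonal to none of them. Then $\delta_d(g_0)\ge1/2$ over $\F$. Let $g(x)=g_0(x_T)$ for a uniform $T$ of size $s$.

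If $Q$ sees $g$ through $\mu$, then $z\mapsto\sum_{x:x_T=z}\mu(x)$ is a non-zero dual vector supported in $Q_T$. Fact~\ref{fac:dual} then gives $|Q_T|\ge2^{d+1}$. Since $\frac23+\frac34>1$, some $T$ satisfies $2^{d+1}\le|Q_T|<e^{-\eta n}q$. This suffices, as $2^d+1/\eps\le3\cdot2^d$.
\end{proof}

\subsection{Proof of Projection Lemma (Lemma~\ref{lem:proj})}

Let $Q$ be the support of the real dual vector $\mu$, and let $N=|Q|$. We work in $\R^Q$ with the standard inner product. Let $Z_i$ be the diagonal matrix with entries $(-1)^{x_i}$, and define
\[
\cE_i\rho=\tfrac12(\rho+Z_i\rho Z_i),\qquad\cE_S=\prod_{i\in S}\cE_i.
\]
Thus $\cE_S$ sets to zero the entries $\rho_{xy}$ with $x_S\ne y_S$. These maps commute and send states to states, and $\cE_{[n]}\rho$ is the diagonal part of $\rho$.

\paragraph{The degree operator.} For positive weights $w$ on $Q$, let $V_j=\{\sqrt w\cdot P|_Q:\deg P\le j\}$, and let $\Pi_j$ be the orthogonal projection onto $V_j$. Put $M_w=\sum_{j\ge0}(I-\Pi_j)$. The sum is finite since $\Pi_n=I$. The eigenvalue $j$ of $M_w$ has multiplicity $\dim V_j-\dim V_{j-1}$ (with $V_{-1}=0$), which does not depend on $w$.

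Since $Z_iV_j\subseteq V_{j+1}$, we have $Z_i\Pi_jZ_i\preceq\Pi_{j+1}$, and so $Z_iM_wZ_i\succeq M_w-I$. Conjugating by $Z_i$ gives $M_w\succeq Z_iM_wZ_i-I$. Hence $M_w-Z_iM_wZ_i$ has operator norm at most $1$. It follows that every symmetric $\Delta$ with $Z_i\Delta Z_i=-\Delta$ satisfies
\begin{equation}\label{eq:lip}
\tr M_w\Delta=\tfrac12\tr\bigl((M_w-Z_iM_wZ_i)\Delta\bigr)\le\tfrac12\|\Delta\|_1.
\end{equation}

\paragraph{The walk.} Let $X$ have a distribution $\nu$ that is positive on $Q$. Put $\rho_0=\sqrt\nu\sqrt\nu^{\top}$ and
\[
\rho_t=\prod_{i=1}^n\bigl(\cE_i+e^{-2t}(\mathrm{id}-\cE_i)\bigr)\rho_0,\qquad\text{so that}\qquad\frac{d\rho_t}{dt}=\sum_i(Z_i\rho_tZ_i-\rho_t).
\]
For $t>0$, the state $\rho_t$ is a convex combination of the $\cE_S\rho_0$ in which $\cE_{[n]}\rho_0$ has positive weight. So it is positive definite.

The three claims below make precise the three observations from the overview. Let $\psi(b)=b\ln\frac{1+b}{1-b}$, which is increasing and convex on $[0,1)$.

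\begin{claim}\label{clm:read}
If $S$ contains each $i\in[n]$ independently with probability $1-e^{-4t}$, then $\E_SH(X_S)\le H(\rho_t)$.
\end{claim}

\begin{claim}\label{clm:speed}
For $t>0$ there is $b\in[0,1)$ such that $\tr M_\nu\rho_t\le nt\,b$ and $H(\rho_t)\ge nt\,\psi(b)$.
\end{claim}

\begin{claim}\label{clm:degree}
For all positive weights $w$ and every state $\rho$, we have
$\frac{d+1}2-\tr M_w\rho\le\sqrt{n(\ln N-H(\rho))/2}$.
\end{claim}

We first prove the lemma assuming the claims. Take $t=0.000545$, so that $nt=0.545d$. In Claim~\ref{clm:speed} we have $\psi(b)\le\ln N/(nt)\le1.51/0.545<2.775<\psi(0.91)$. Hence $\tr M_\nu\rho_t\le0.545\cdot0.91d<0.496d$. Claim~\ref{clm:degree} now gives $\ln N-H(\rho_t)\ge2(0.004d)^2/n\ge c_1n$, where $c_1=10^{-11}$. Let $\lambda$ be the law of the set $S$ in Claim~\ref{clm:read}. We conclude that
\begin{equation}\label{eq:ent}
\E_{S\sim\lambda}H(X_S)\le\ln N-c_1n.
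\end{equation}
By continuity, \eqref{eq:ent} holds for \emph{every} distribution of $X$ on $Q$.

It remains to pass from entropy to cardinality. Let $\eta\le1/4$, and suppose that the event $|Q_S|\ge e^{-\eta n}N$ has probability at least $e^{-\eta n}$ under $\lambda$. Draw $S$ from $\lambda$ conditioned on this event. For each $S$, fix one preimage in $Q$ of each element of $Q_S$, and let $X$ be uniform among these preimages. Then $(S,X_S)$ determines $X$. The law of $(X,S)$ has density at most $e^{2\eta n}$ with respect to the product of the uniform law on $Q$ and $\lambda$. Writing $\lambda_x$ for the law of $S$ given $X=x$, the chain rule gives
\[
\bigl(\ln N-H(X)\bigr)+\E_XD(\lambda_X\|\lambda)\le2\eta n.
\]
Both terms are non-negative. Applying Fact~\ref{fac:marton} to each $\lambda_x$, we obtain a set $S'\sim\lambda$ that is independent of $X$ and satisfies $\E|S\triangle S'|\le\sqrt\eta\,n$.

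Let $W\in\{0,1,*\}^n$ have $W_i=X_i$ for $i\in S\triangle S'$, and $W_i=*$ elsewhere. By subadditivity and concavity, $H(W)\le n(h(\sqrt\eta)+\sqrt\eta)$, where $h$ is the binary entropy function. The triple $(S',X_{S'},W)$ determines $(S,X_S)$, and hence $X$. So by~\eqref{eq:ent},
\[
\ln N-2\eta n\le H(X\mid S')\le H(X_{S'}\mid S')+H(W)\le\ln N-c_1n+n\bigl(h(\sqrt\eta)+\sqrt\eta\bigr).
\]
This is false for a small enough absolute constant $\eta$. For that $\eta$, we therefore have $|Q_S|<e^{-\eta n}N$ with probability $1-o(1)$ over $S\sim\lambda$, as $d\to\infty$.

Finally, $1-e^{-4t}>0.002177$, so $|S|\ge2.17d$ with probability $1-o(1)$. We can thus couple $T$ and $S$ so that $T\subseteq S$ with probability $1-o(1)$, in which case $|Q_T|\le|Q_S|$. \qed

\subsubsection{Proof of Claim~\ref{clm:read}}

Let $\rho$ be a state, $\sigma=\cE_i\rho$ and $\Delta=\rho-\sigma$. We show that for $u\in[0,1]$,
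\begin{equation}\label{eq:one}
H(\sigma+u\Delta)\ge u^2H(\rho)+(1-u^2)H(\sigma).
\end{equation}
By continuity we may assume that $\rho$ is positive definite. For $y\ge0$ let $B_y=(\sigma+yI)^{-1/2}\Delta(\sigma+yI)^{-1/2}$. Its spectrum is symmetric about $0$, because $Z_iB_yZ_i=-B_y$. The spectrum lies in $(-1,1)$, because $\sigma\pm\Delta$ are positive definite. Integrating $\ln(\xi+y)$ over $y$ for each eigenvalue $\xi$ of the two states, and using that their traces are equal, gives the first equality in
\[
H(\sigma)-H(\sigma+u\Delta)=\int_0^\infty\ln\frac{\det(\sigma+yI)}{\det(\sigma+u\Delta+yI)}\,dy=\int_0^\infty\sum_\beta-\ln(1-u^2\beta^2)\,dy.
\]
Here $\beta$ runs over the positive eigenvalues of $B_y$. Since $-\ln(1-u^2\beta^2)\le-u^2\ln(1-\beta^2)$, the left side is at most $u^2(H(\sigma)-H(\rho))$. This is~\eqref{eq:one}.

Apply~\eqref{eq:one} with $u=e^{-2t}$ to each of the $n$ commuting factors in the definition of $\rho_t$. This gives $H(\rho_t)\ge\E_SH(\cE_S\rho_0)$. The matrix $\cE_S\rho_0$ is block diagonal, with one block of rank one and trace $\Pr[X_S=z]$ for each $z\in Q_S$. So its entropy is $H(X_S)$. \qed

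\subsubsection{Proof of Claim~\ref{clm:speed}}

Fix a time $\tau>0$. Write $\rho=\rho_\tau$, $\Delta_i=\rho-Z_i\rho Z_i$ and $b_i(\tau)=\frac12\|\Delta_i\|_1$. As $\rho$ is positive definite, $b_i(\tau)<1$. Using~\eqref{eq:lip} for the first relation,
\[
\frac d{d\tau}\tr M_\nu\rho_\tau\le\sum_ib_i(\tau),\qquad\frac d{d\tau}H(\rho_\tau)=\sum_i\tr\Delta_i\ln\rho=\sum_iD(\rho\|Z_i\rho Z_i).
\]
We check that $D(\rho\|Z_i\rho Z_i)\ge\psi(b_i)$, for which we may assume $b_i>0$. Let $P_+,P_-,P_0$ project onto the positive, negative and zero eigenspaces of $\Delta_i$. Conjugation by $Z_i$ exchanges $P_+$ and $P_-$ and fixes $P_0$. With $\alpha_\pm=\tr P_\pm\rho$, we have $\alpha_+-\alpha_-=\tr P_+\Delta_i=b_i$ and $\alpha_++\alpha_-\le1$. So Fact~\ref{fac:quantum} gives
\[
D(\rho\|Z_i\rho Z_i)\ge(\alpha_+-\alpha_-)\ln(\alpha_+/\alpha_-)\ge\psi(b_i).
\]
At time zero $H(\rho_0)=0$, and $\tr M_\nu\rho_0=0$ because $\sqrt\nu\in V_0$. Let $b$ be the average of $b_i(\tau)$ over $i\in[n]$ and $\tau\in(0,t)$. Integrating and applying Jensen's inequality proves the claim. \qed

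\subsubsection{Proof of Claim~\ref{clm:degree}}

The operators $M_w$ all have the same spectrum, and conjugating $\rho$ by an orthogonal matrix preserves its entropy. So it suffices to treat $w=|\mu|$. Write $M=M_w$, and let $J$ be the diagonal matrix of signs of $\mu$. If $\deg P\le j$ and $\deg P'\le d-j$, then
\[
\ip{\sqrt wP}{J\sqrt wP'}=\ip{\mu}{PP'}=0.
\]
Thus $V_j\perp JV_{d-j}$, and so $\Pi_j+J\Pi_{d-j}J\preceq I$. On the diagonal this reads $(\Pi_j)_{xx}+(\Pi_{d-j})_{xx}\le1$. Summing over $0\le j\le d$ gives $M_{xx}\ge(d+1)/2$ for every $x\in Q$.

Let $\rho^{(i)}=\cE_{[i]}\rho$, with $\rho^{(0)}=\rho$. As $\rho^{(n)}$ is diagonal, $\tr M\rho^{(n)}\ge(d+1)/2$. By continuity we may assume that $\rho$ is positive definite. Since $\ln\rho^{(i)}$ commutes with $Z_i$,
\[
D_i:=D(\rho^{(i-1)}\|\rho^{(i)})=H(\rho^{(i)})-H(\rho^{(i-1)}),
\]
and so $\sum_iD_i\le\ln N-H(\rho)$. The difference $\rho^{(i)}-\rho^{(i-1)}$ changes sign under conjugation by $Z_i$. By~\eqref{eq:lip} and Fact~\ref{fac:quantum}, $\tr M(\rho^{(i)}-\rho^{(i-1)})\le\sqrt{D_i/2}$. Summing over $i$ and applying the Cauchy--Schwarz inequality finishes the proof. \qed

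\section{Optimal testing when $\charF(\F)$ is positive}\label{sec:pos}

\subsection{Proof of Theorem~\ref{thm:pos}(a)}

Identify $\B^n$ with $\F_2^n$. Choose $x,y_1,\dots,y_{d+1}$ uniformly, and reject if $\sum_{A\subseteq[d+1]}f(x+\sum_{i\in A}y_i)\ne0$. BKSSZ~\cite{BKSSZ} proved that an $\F_2$-valued $f$ is rejected with probability $\Omega(\min\{1,2^d\delta_d(f)\})$, and never if it has degree at most $d$. By linearity, members of $\cF(n,d;\F)$ are never rejected.

For general $f$, let $U$ be the $\F_2$-span of its values, which is finite. Let $\gamma$ be the maximum of $\delta_d(L\circ f)$ over linear maps $L:U\to\F_2$. The test rejects $f$ whenever it rejects some $L\circ f$. So it suffices to show $\gamma\ge\min\{2^{-d}/3,\delta_d(f)/2\}$, and then to repeat the test $O(1+2^{-d}/\eps)$ times.

Suppose $\gamma<2^{-d}/3$, and let $P_L$ be the polynomial nearest to $L\circ f$. Then $P_L+P_{L'}+P_{L+L'}$ is non-zero on at most a $3\gamma$ fraction of inputs, so it is zero. Thus $L\mapsto P_L$ is linear, and $P_L=L\circ P$ for some $P\in\cF(n,d;U)$. A random $L$ distinguishes two distinct elements of $U$ with probability $1/2$. Hence $\delta(f,P)=2\E_L\delta(L\circ f,P_L)\le2\gamma$. \qed

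\subsection{Proof of Theorem~\ref{thm:pos}(b)}

\begin{lemma}\label{lem:dense}
Fix an odd prime $p$ and $a\ge1$, and let $n$ be large enough. If at least a third of the monomials of degree $a$ occur in $P\in\cF(n,a;\F_p)$, then $P$ is non-zero on at least a $\frac12\cdot3^{-a/2}$ fraction of inputs.
\end{lemma}

Assume the lemma, and choose $a\ge1$ with $(2/\sqrt3)^a\ge K$. For large $d$ we have $d+1+a\le2d$. Apply Lemma~\ref{lem:sees} with $n=d+1+a$ and $g=x^T$, where $T$ is uniform of size $d+1$. If $Q$ sees $g$, then a uniformly random dual vector over $\F_p$ supported in $Q$ has non-zero product with $g$ with probability $1-1/p\ge2/3$. So one such dual vector has non-zero product with at least $4/9$ of the $x^T$. By Fact~\ref{fac:dual}, it equals $(-1)^{|x|}P$ for some $P$ as in Lemma~\ref{lem:dense}. Hence $q\ge\frac12\cdot3^{-a/2}\,2^{d+1+a}\ge K\cdot2^d$, as required.

The proof of Lemma~\ref{lem:dense} uses the following formula.

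\begin{theorem}[Wilson~\cite{Wilson}]
For $t\le\min\{k,m-k\}$, the inclusion matrix of $t$-subsets versus $k$-subsets of $[m]$ has rank $\sum_i\bigl(\binom mi-\binom m{i-1}\bigr)$ over $\F_p$, where the sum is over those $0\le i\le t$ with $p\nmid\binom{k-i}{t-i}$.
\end{theorem}

\begin{corollary}\label{cor:wilson}
Let $U_b$ be the linear map on multilinear polynomials in $m$ variables over $\F_p$ that sends $x^A$ to the sum of all $x^{A'}$ with $A'\supseteq A$ and $|A'|=|A|+b$. For fixed $b\ge0$ and odd $p$, we have $\rank U_b\ge(3^{-b/2}-o(1))2^m$ as $m\to\infty$.
\end{corollary}

\begin{proof}
The map $U_b$ is the direct sum over $t$ of the inclusion matrices with $k=t+b$. By complementation, those for $t$ and $m-b-t$ have equal rank. Put $m_i=\binom mi-\binom m{i-1}$ for $0\le i\le m/2$. Then
\[
\rank U_b\ge2\sum_im_i\cdot\#\Bigl\{t:\ i\le t<\tfrac{m-b}2,\ p\nmid\tbinom{t-i+b}b\Bigr\}.
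\]
By Lucas' theorem, the condition $p\nmid\binom ub$ is periodic in $u$, with density $\theta=\prod_\beta(1-\beta/p)$, where $\beta$ runs over the base-$p$ digits of $b$. Concavity of the logarithm gives $1-\beta/p\ge p^{-\beta/(p-1)}\ge3^{-\beta/2}$, so $\theta\ge3^{-b/2}$. The count above is at least $\theta(m-2i+1)/2-O_{p,b}(1)$. We conclude using $\sum_im_i(m-2i+1)=2^m$ and $\sum_im_i=\binom m{\lfloor m/2\rfloor}=o(2^m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Let $m$ be large in terms of $a$ and $p$. By a theorem of Erd\H os~\cite{Erdos}, an $a$-uniform hypergraph of density at least $1/3$ on sufficiently many vertices contains a complete $a$-partite hypergraph with parts of any prescribed size. Apply this to the monomials of degree $a$ in $P$, and call the parts $B_1,\dots,B_a$. The \emph{type} of a monomial $x^A$ with $A\subseteq\bigcup_jB_j$ is the vector $(|A\cap B_j|)_j$. Apply the product Ramsey theorem~\cite{GRS} once for each type of sum $a$, colouring monomials by their coefficients. This shrinks the parts to size $m$ so that the coefficient of a monomial of degree $a$ within them depends only on its type. The coefficient of type $(1,\dots,1)$ is non-zero.

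Fix the variables outside the parts arbitrarily. This does not affect the coefficients of degree $a$ within the parts. It suffices to bound the size of the support of the resulting function $P'$ on $\B^{am}$, which equals the rank of multiplication by $P'$.

Order the types by their sum, and then lexicographically. Let $(b_1,\dots,b_a)$ be the largest type occurring in $P'$, and let $\kappa\ne0$ be its coefficient. Note that $\sum_jb_j=a$. If $x^A$ has type $u$, then all monomials of $P'x^A$ (after multilinearization) have type at most $u+(b_1,\dots,b_a)$. The part of exactly this type is $\kappa\,(U_{b_1}\otimes\dots\otimes U_{b_a})x^A$. So multiplication by $P'$ is block triangular in the monomial basis, and its diagonal blocks together form this tensor product. By Corollary~\ref{cor:wilson}, its rank is at least
\[
\prod_j\rank U_{b_j}\ge\tfrac12\cdot3^{-a/2}\,2^{am}.\qedhere
\]
\end{proof}

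\end{document}
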